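# Packing star-shaped polygons with rotations: a poly(log log n)-approximation

Claude

*Autonomous unpublished manuscript*

**Abstract.** We give a polynomial-time $(\log\log n)^{O(1)}$-approximation for packing $n$ star-shaped polygons, by translations and rotations, into a convex container of minimum area. The best previous ratio was $O(\log n)$. The polygons may have any number of vertices and any aspect ratios.

## 1. Introduction

A *star* is a simple polygon containing a point, its *center*, that sees the whole polygon. Given $n$ stars, let $\mathrm{OPT}$ be the minimum area of a convex set in which they can be placed by translations and rotations with disjoint interiors.

**Previous results.** Constant ratios are known for convex polygons [3]. For stars, Abrahamsen, Conradi, Khan, Stade, Wong, Yan and Zhang [1] gave $O(\log n)$-approximations with and without rotations, and proved both variants APX-hard. They obtained the same ratio for bin and strip packing of stars of small diameter. They also showed that packing different sizes into separate convex containers must lose a factor $\Omega(\log n)$. Dell'Arriva, de Oliveira Silva and Miyazawa [7] gave asymptotic schemes for translational bin packing of restricted classes, such as homothets of finitely many stars. To my knowledge, $O(\log n)$ is the best known ratio for general stars.

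**New results.** We improve the rotational ratio exponentially.

**Theorem 1.** There is a deterministic polynomial-time algorithm that packs $n$ stars, by translations and rotations, into a rectangle of area $(\log\log n)^{O(1)}\cdot\mathrm{OPT}$.

**Corollary 2.** Rotational strip packing and bin packing of stars of diameter at most $1/4$ have polynomial-time $(\log\log n)^{O(1)}$-approximations.

We work in the real RAM model. The exponent is large and not optimized. The purely translational ratio of [1] is not improved here.

**Method.** We shrink every star by a factor $(\log\log n)^{O(1)}$ and solve a linear program. The program buys rectangles, cuts them into simple cells, places stars, and turns empty triangles into smaller rectangles. The main work is to show that it has a cheap solution. We group the stars of an optimal packing into clusters whose outerplanar structure the program can imitate (Section 7). We then show that the space left empty can be reused by smaller clusters (Section 8).

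We borrow the two-test-line argument, stacks and cores from [1], cells of constant complexity from [2], and separation of scales from [4]. We also use geodesic triangulations [5], configuration programs [8], random radii [9] and Macbeath regions [10].

## 2. Notation and reduction to blocks

We may assume that $n$ exceeds a large constant. Logarithms are binary. Put
$$\delta=(\log n)^{-10},\qquad g=\lceil 1000\log\log n\rceil,\qquad \Lambda=2^g\ge\delta^{-100},$$
$$\rho=g^{-6},\qquad \kappa=g^{-10},\qquad \varepsilon=g^{-12}.$$
The notation $\tilde O$ hides factors $g^{O(1)}$. For a plane set $X$, $|X|$ is its area.

Let the star $P_i$ have center $q_i$ and convex hull $H_i$.

- The *radius* $R_i$ is the vector from $q_i$ to a farthest point of $P_i$. Its length is $r_i$.
- $L_i$ is the vector from $q_i$ to a point of $P_i$ farthest from the line of the radius. That distance is $h_i$.
- $T_i=\operatorname{conv}(q_i,q_i+R_i,q_i+L_i)$. It has width at least $h_i/2$ in every direction.
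- For a set $X$ associated with star $i$, write $X(s)=q_i+s(X-q_i)$.

Let $r=\max r_i$ and $h=\max h_i$, so $\mathrm{OPT}=\Omega(rh)$. The *level* of star $i$ is the pair $(\ell_i,w_i)=(2^{-a}r,2^{-b}h)$ with integers $a,b$ such that $r_i\in(\ell_i/2,\ell_i]$ and $h_i\in(w_i/2,w_i]$. We call these its length and width. Note that $w_i\le2\ell_i$.

The *box* $N_i$ is $[-\ell_i,\ell_i]\times[-w_i,w_i]$, with first axis along $R_i$. In the *frame* of $i$, the rectangle $q_i+N_i\supseteq P_i$ is $[-1,1]^2$.

We will pack the stars into rectangles with sides $\tilde O(r)\times\tilde O(h)$ and total area $\tilde O(\mathrm{OPT})$. Shelf packing [6] puts rectangles of total area $A$ and heights at most $H$ into a strip of any width $a$ that accommodates each of them, using height at most $2A/a+H$. This gives Theorem 1.

For Corollary 2, take $a=\tilde O(1)$ with $a\ge1$. Group the stars by their centers into vertical columns of width $1/2$, and stack the columns in the unit strip. The length is $\tilde O(\mathrm{OPT}+h)$. Cutting the strip in the same way gives $\tilde O(\mathrm{OPT}+1)$ bins. The strip and bin optima are both $\Omega(\mathrm{OPT}+h)$.

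**Easy levels.** Stars with $\max(a,b)>\log n$ go into their own boxes, of total area $O(rh)$. For the $O(g^2)$ levels with $\max(a,b)=O(g)$, we use [1, Sections 3.5 and 4]: the stars of one level $(\ell,w)$ can be packed in polynomial time into $O(\ell)\times O(w)$ rectangles of total area $O(\mathrm{OPT})$.

**Blocks.** Let $C_0$ be a large constant power of two. Whenever $2^k\le\log n$ and $D=2^k/C_0\ge g$, tile the pairs $(a,b)$ with $2^k\le\max(a,b)<2^{k+1}$ by $D\times D$ squares, called *blocks*. There are $O(\log\log n)$ blocks, so it suffices to treat one. Put $M=2^D$. Then
$$M\ge\Lambda,\qquad M^{C_0}\le n,\qquad \ell w\le M^{-C_0}rh\ \text{ for every level of the block}.$$
Lengths in the block differ by a factor at most $M$, and so do widths. Exponents in bounds $M^{O(1)}$ never depend on $C_0$.

## 3. Geometry of a packing

For the analysis, fix an optimal packing. Split it into $O(1)$ *direction classes* and treat each separately. By symmetry, assume that $R_i$ has angle $\theta_i\in[0,1/10]$ and that $L_i$ points to its left.

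A *spike* is a segment from the center to a point of the star. Replace each polygon by a *spider*: finitely many spikes ending at interior points. Such a spike lies in the interior except possibly at the center. Thus spiders can meet only at common centers. Polygons with a common center lie in interior-disjoint sectors, all but at most one of them convex. Push the spiders slightly into the convex sectors.

The spiders are now disjoint, and they can be arbitrarily close to the polygons in Hausdorff distance. Our estimates have slack, so we ignore this error and keep the same notation.

A *wedge* of a star is a nondegenerate triangle two of whose sides, the *legs*, are spikes. The hull is a union of wedges. For a wedge $\Delta$, let $f_\Delta$ be the affine function that is $0$ at the center and $1$ on the third side. Write $f_i=f_{T_i}$. Then $|f_i|\le6$ on $q_i+N_i$.

Say that $j$ is *nested in* $i$ if $q_j\in H_i$. Define the Macbeath region
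$$E_i(x)=\{u:x\pm u\in H_i(1/2)\}.$$

**Lemma 3.** Let $P_i,P_j$ be disjoint compact star-shaped sets with hulls of positive area. Let $\Delta,\Delta'$ be wedges of $P_i,P_j$ respectively, and let $s,t\le1/2$.

(a) If a segment $[a,b]$ avoids the legs of $\Delta$ and $a+t(b-a)\in\Delta(s)$, then $a\in\Delta(\frac{s}{1-t})$. In particular, if $P_j(t)$ meets $\Delta(s)$, then $q_j\in\Delta(\frac{s}{1-t})$.

(b) If $j$ is nested in $i$, then $q_i\notin H_j$, and $P_i(1/2)$ avoids $H_j(1/2)$.

(c) If $\Delta(s)$ meets $\Delta'(s)$, then $q_j\in\Delta(\frac{s}{1-s})$ or $q_i\in\Delta'(\frac{s}{1-s})$.

(d) If $j$ is nested in $i$ and $x\in H_j(1/4)\cap\Delta(s)$ with $s\le1/4$, then $q_j\in x+E_j(x)\subseteq\Delta(2s)$ and $E_j(x)\subsetneq E_i(x)$.

(e) If $q_j\in T_i(s)$, $P_j-q_j\subseteq KN_i$ and $s+6Kt\le1$, then $P_j(t)\subseteq T_i(s+6Kt)$.

*Proof.* Write $f=f_\Delta$. A segment avoiding the legs can leave $\Delta$ only through the third side, hence only with $f$ increasing. This gives (e).

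(a) The claim is immediate if $f(a)\le f(b)$. Otherwise $b\in\Delta$, so $(1-t)f(a)\le s$, and the claim follows.

(b) By the first observation, $f>0$ on every spike of $P_j$, hence on $H_j$. So $q_i\notin H_j$. Now apply (a).

(c) Two intersecting triangles cannot meet only along their third sides without one containing a vertex of the other. So a leg of one meets the other triangle. Apply (a).

(d) By (b), $x+E_j(x)$ avoids the legs of $\Delta(1/2)$. For $u\in E_j(x)$, choose its sign so that $f(x-u)\le f(x)$. Then $x-u\in\Delta(s)$ and $f(x+u)\le2f(x)$, so $x+u\in\Delta(2s)$. Finally, $q_j-x\in E_j(x)$ and $q_i-x\in E_i(x)\setminus E_j(x)$. ∎

Call $x$ *deep* for $i$ if $x+\delta N_i\subseteq H_i(1/4)$. If $x$ is deep for two stars, then one of them, say $j$, is nested in the other, $i$. By (d),
$$\delta N_j\subseteq N_i,\quad\text{so}\quad \ell_j=O(\ell_i/\delta),\quad w_j=O(w_i/\delta),\quad \ell_j|\theta_i-\theta_j|=O(w_i/\delta).\tag{1}$$

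We also have
$$q_j\in T_i(1/10)\ \Longrightarrow\ \theta_i-\theta_j\le O\big(w_i/\min(\ell_i,\ell_j)\big).\tag{2}$$
Indeed, suppose $\min(r_i,r_j)\sin(\theta_i-\theta_j)>h_i$. Then the radius of $j$ descends by $h_i/5$, relative to that of $i$, within length $r_i/5$. It therefore leaves $T_i$ through a leg, which is impossible.

**Packets.** For a level $(\ell,w)$, cut the plane into vertical slabs of width $\kappa^2\ell$. For each slab, take vertical test lines at distances $\ell/10$ and $\ell/5$ to its right, cut into intervals of length $\kappa^2w$. A *packet* consists of the stars of this level whose centers share a slab and whose radii cross the same two intervals.

**Lemma 4.** For a convex set $X$, only $\tilde O(|X|/(\ell w))$ packets of level $(\ell,w)$ have a member inside $X$. Members of a packet satisfy $N_i\subseteq2N_j$. They can be ordered so that $q_j\in T_i(\kappa)$ whenever $i$ precedes $j$.

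*Proof.* Let $X$ have horizontal extent $a$ and longest vertical chord $b$, so $ab\le2|X|$. If it contains a member, then $a=\Omega(\ell)$ and $b=\Omega(w)$. It meets $\tilde O(a/\ell)$ slabs. Radii do not cross, so the occupied interval pairs of a slab form a monotone sequence, of length $\tilde O(b/w)$.

In the frame of one member, all centers and all slopes of radii in the packet are $O(\kappa^2)$. This gives the claim on boxes, and shows that $(\kappa/10,\kappa/100)$ lies in every $T_i(\kappa/2)$. Apply Lemma 3(c,d) at this point to the substars formed by $R_i$ and $L_i$. Inclusion of their Macbeath regions gives the order. ∎

One box per packet has total area $\tilde O(\log^2 n)\cdot\mathrm{OPT}$. An $O(\delta)$ fraction of this is $o(\mathrm{OPT})$, and we call such an amount *negligible*.

## 4. Thin stars

Define
$$\tau_i=\max\{|\min(\alpha,\beta)|:q_i+\alpha R_i+\beta L_i\in P_i\}.$$
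This measures how far the star is from a V-shape, and does not depend on its placement. Call the star *thin* if $\tau_i\le M^{-100}$.

**Lemma 5.** Every packet has $M^{O(1)}$ non-thin stars. The thin stars of the block satisfy $\sum\tau_i\ell_iw_i=O(\mathrm{OPT})$.

*Proof.* Split each packet into $O(\sigma^{-6})$ groups in which $q_i,R_i,L_i$ agree up to $\sigma$, in the frame of the packet's first member. Call $i$ *inner* if its group has an earlier member $i^-$ and a later member $i^+$.

For an inner star, use coordinates with $q_i=0$, $R_i=(1,0)$ and $L_i=(0,1)$. The legs of $T_{i^\pm}$ are within $O(\sigma)$ of the axes. Put $c=1/100$. By Lemma 3(b,e), $P_i(c)$ lies in $T_{i^-}(1/4)$ and avoids $T_{i^+}(1/2)$. Hence $\tau_i=O(\sigma)$. Taking $\sigma$ to be a small multiple of $M^{-100}$ proves the first assertion.

Now take $\sigma=M^{-15}$. Thin stars that are not inner contribute $O(M^{-10})\ell w$ per packet, which is negligible. Call two stars *comparable* if each box lies in $M^3$ times the other.

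*Claim.* Every inner thin star $i$ has a wedge $\Delta_i\subseteq H_i(c)$ of area $\Omega(\tau_i\ell_iw_i)$ such that $\Delta_i(1/8)$ contains no center of another comparable star.

In our coordinates, a comparable star has diameter $O(M^3)$ and its hull has width $\Omega(M^{-3})$. Choose $p\in P_i(c)$ with $|\min(p_1,p_2)|=t:=c\tau_i$.

*Case 1: the minimum is negative,* say $p_2=-t$. Take $\Delta_i=\operatorname{conv}(0,p,(c,0))$, and suppose $q_k\in\Delta_i(1/8)$. Spikes of $k$ cannot cross the legs of $T_{i^-}$, so they drop by $O(\sigma)$ within length $1/10$. A rising spike either stays in $\Delta_i$ or leaves through the third side. In the latter case it has by then risen at most $t/8$ and moved at least $c/2$ horizontally. So a comparable $P_k$ would have vertical extent $O(\sigma M^3)$, a contradiction.

*Case 2: $p_1,p_2\ge t$.* Both $\Delta^1=\operatorname{conv}(0,p,(c,0))$ and $\Delta^2=\operatorname{conv}(0,p,(0,c))$ are large enough. Call a star *cornered* if it has a spike of length $\Omega(M^{-6})$ within $O(\sigma)$ of each positive axis. Its center is then within $O(\sigma)$ of $0$.

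Suppose $\Delta^1(1/8)$ contains a comparable center $q_k$.

- If $q_k\in T_{i^+}$, then $[0,q_k]$ meets a leg of $T_{i^+}(1/2)$. By Lemma 3(a), the cornered star $i^+$ has its center in $\Delta^1(1/4)$.
- Otherwise the spikes of $k$, truncated at length $1/10$, stay in $T_i\setminus T_{i^+}$, within $O(\sigma)$ of the axes. One has vertical extent $\Omega(M^{-6})$, and one has that horizontal extent. So $k$ is cornered.

Thus, if both wedges fail, there are cornered stars with $q_k\in\Delta^1(1/4)$ and $q_{k'}\in\Delta^2(1/4)$. The hulls $H_k(1/10)$ and $H_{k'}(1/10)$ both contain $(M^{-7},M^{-7})$. By Lemma 3(c) and symmetry, assume $q_{k'}\in H_k(1/9)$.

The set $H_k(1/2)$ avoids $P_i(1/2)$ and contains $2q_{k'}-q_k$, so this point is in the positive quadrant. Hence $q_k$ and $q_{k'}$ both have abscissa at most $p_1/2$. The segment between them lies in $H_k(1/2)$ and crosses $[0,p]$. This contradiction proves the claim.

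By Lemma 3(c), the triangles $\Delta_i(1/10)$ of comparable stars are disjoint. In particular, this holds within a packet. By Lemma 3(e), those of a packet lie in $H_j(1/4)$, where $j$ is its first member. Delete their points that are not deep for $j$, a negligible loss. If two remaining sets met, their stars would be comparable by (1), since box areas differ by a factor at most $M^2$. So the remaining sets are disjoint subsets of the container. ∎

**Packing the thin stars.** Take the thin stars of one level with $L_i$ on the same side. Rotate their radii to be horizontal, and use their common frame. Then $L_i$ has direction $(b_i,1)$ with $|b_i|\le2$. The function $\phi_i(x,y)=\min(y,x-b_iy)$ satisfies $|\phi_i|\le\tau_i$ on $P_i-q_i$.

Sort by $b_i$ and put center $i$ at $t_i(3,1)$, where
$$t_{i+1}-t_i=\tau_i+\tau_{i+1}+b_{i+1}-b_i.$$
For $i<j$ and $z\in P_j$,
$$\phi_i(z-q_i)\ge-\tau_j-(b_j-b_i)+(t_j-t_i)\ge\tau_i.$$
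So the interiors are disjoint. Grouping by $\lfloor t_i\rfloor$ gives $O(1+\sum\tau_i)$ rectangles of size $O(\ell)\times O(w)$. By Lemma 5, their total area over the block is $O(\mathrm{OPT})$.

From now on, all stars are non-thin.

## 5. The linear program

We pack the shrunken polygons $P_i(\varepsilon)$ and finally scale by $1/\varepsilon=\tilde O(1)$.

The *bin* of level $(\ell,w)$ is a $2\ell\times2w$ rectangle. Divide it into $\nu\times\nu$ pixels, where $\nu$ is a sufficiently large fixed power of $M$. Let $C$ be a sufficiently large absolute constant. A *cell* is a nonempty set of pixels of a bin, consisting of those whose centers lie in some union of at most $C$ triangles.

Half-planes cut out only $\nu^{O(1)}$ subsets of the pixel centers. So the block has $J=M^{O(1)}$ cells, and they can be enumerated. Choose $C_0$ so that $J\le M^{C_0}$.

An *allowed placement* has its center at a pixel corner, and its radius at an angle that differs from $0$ or $\pi$ by a multiple of $w/(\nu\ell)$. A star fits in the bin only if this angle has sine $O(Mw/(\varepsilon\ell))$. So only $M^{O(1)}$ allowed placements are relevant. Every placement is within $O(1)$ pixels of an allowed one.

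Any cell can be *bought* for the area of its bin. Each of the following rules consumes one cell.

- **Split.** Output at most $C$ disjoint proper subcells.
- **Place $i$.** Put $P_i(\varepsilon)$ inside the cell at an allowed placement. Output a family of cells, obtained by repeated splitting, that do not overlap the star.
- **Refill.** Choose a level of the block and a triangle inside the cell with vertices at pixel corners. Lay a grid of bins of that level along the triangle's longest side. Output the bins inside the triangle.

The linear program has a nonnegative variable for each purchase and each instance of a rule. It minimizes the purchase cost subject to two kinds of constraints. Each star is placed exactly once, and each cell is consumed at most as often as it is bought or output.

**Lemma 6.** If the program has value $V$, then in polynomial time we can pack the shrunken stars into bins of total area $V+O(rh)$.

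*Proof.* There are polynomially many constraints, and only Place has exponentially many variables. To separate the dual, fix a star, a placement, and values $y_c\ge0$ of the cells. The best output value $F(c)$ is the maximum of:

- $0$;
- $y_c$, if $c$ does not overlap the star;
- $\sum F(c')$ over the splits of $c$.

This is a polynomial-size dynamic program. So the ellipsoid method yields an optimal basic solution.

With $n'$ stars, this solution has at most $n'+J$ nonzero variables, and each star needs one of its own. Hence at most $2J$ variables are fractional. Round them up, and buy one extra input cell for each rounded rule. This costs $O(JM^{-C_0}rh)=O(rh)$.

Every rule outputs cells of smaller area than its input. We can therefore execute the rules in order of decreasing input area, and delete duplicate stars. ∎

It remains to prove the following.

**Proposition 7.** $V=\tilde O(\mathrm{OPT})$.

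Solutions for disjoint sets of stars can be added. So we fix a direction class and the residues of $a$ and $b$ modulo $g$. Distinct lengths now differ by a factor at least $\Lambda$, and so do distinct widths. By (1), the levels of the stars for which a given point is deep form a chain in the coordinatewise order. Among these stars, one of smaller level is nested in one of larger level.

## 6. Clusters

The random construction in this section is used only in the analysis.

Call $i$ *eligible* for $j$ if its level is smaller in one coordinate and equal in the other. Put
$$\operatorname{tilt}_j(i)=\ell_i|\theta_i-\theta_j|/w_j.$$

Process the packets in order of decreasing $\ell w$. If a packet has unassigned stars, make the first of them, $j$, a *root*. Independently draw $s_j=\min(64+X,g)$, where $\Pr[X\ge k]=2^{-k}$ for integers $k\ge0$. The *cluster* of $j$ takes all unassigned stars of the packet, and all unassigned eligible stars $i$ with
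$$\operatorname{tilt}_j(i)\le s_j\qquad\text{and}\qquad q_i\in T_j(\kappa g^2s_j).\tag{3}$$
Each packet has at most one root.

The *potential members* of $j$ are the later stars of its packet and the eligible stars satisfying (3) with $s_j=g$. They do not depend on the random choices. By Lemma 3(e), they satisfy
$$P_i-q_i\subseteq O(g)N_j,\qquad P_i(\kappa)\subseteq T_j(\rho).\tag{4}$$
By Lemmas 4 and 5, there are $M^{O(1)}$ of them. Each has a type and a distinguished spike, its *stem*.

- **Type A:** $\ell_i=\ell_j$. The stem is the radius.
- **Type B:** $\ell_i<\ell_j$ and $w_i=w_j$. The stem is one of $R_i,L_i$ whose component perpendicular to $R_j$ is at least $w_j/8$ in absolute value.

The stem of the root is its radius. In the frame of $j$, every stem has length between $1/8$ and $O(g)$.

## 7. A cluster fits into few bins

We first create enough room between stars to round to pixels.

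**Lemma 8.** Consider $m\le M^{O(1)}$ disjoint spiders of diameter at most $M$, with hulls of width at least $M^{-3}$ and centers within $\varepsilon$ of each other. Suppose each has a stem of slope in $[-1/10,1/10]$ that extends at least $1/10$ to the right. They can be split into three parts and translated by at most $M^{-6}$ each so that, within each part, the sets $P_i(\kappa)$ are at least $M^{-O(1)}$ apart.

*Proof.* Put $\lambda=1/200$ and $e=(0,1)$. By an arbitrarily small perturbation, we may always assume that the abscissae $x_i$ of the centers are distinct. We describe two operations.

*Operation A.* This applies to disjoint compact star-shaped sets with $q_i+\eta e\in H_i$ whose stems pass to the right of all centers.

Write $i\to j$ if $q_j$ is vertically above a point of $P_i$. This relation is acyclic. A cycle would give a closed curve made of spikes and upward jumps. Let $k$ precede the leftmost center on the cycle. The spike used by $k$ and its stem form the graph of a function over the whole horizontal range of the curve. The curve jumps above this graph and can never return to it.

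Let $\mu=\lambda\eta/(10m)$. Let $t_i$ be $\mu$ times the rank of $i$ in a topological order. We claim that the sets
$$P_i(\lambda)+t_ie+[-\mu/3,\mu/3]e$$
are disjoint.

Otherwise there are $y_i\in P_i(\lambda)$ and $y_j=y_i+ae\in P_j(\lambda)$ with $a>0$ and $|a+t_j-t_i|\le2\mu/3$. Then $y_j\in H_i(2\lambda)$, so $q_j\in H_i$. Let $X$ be the abscissa of $y_i$.

- If $|X-x_j|\le|X-x_i|$, the spike of $P_i$ through $y_i$ spans abscissa $x_j$ and passes below $q_j$.
- Otherwise the spike of $P_j$ through $y_j$ passes above $q_i$. Since $q_j\in H_i$, some spike of $P_i$ reaches abscissa $x_j$, and it must pass below $q_j$.

In both cases $i\to j$. So $t_j-t_i\ge\mu$, a contradiction.

*Operation B.* This applies when all spikes point strictly to the right. Number the spiders by increasing $x_i$. Put $\mu=M^{-20}/m$ and $t_i=i\mu$.

Sweep a vertical line to the right from $q_i$ until the highest and lowest points of $P_i(1/20)$ on it are $2t_i$ apart. This spread starts at $0$ and jumps only downward. Some spike ends $\Omega(M^{-3})$ from the line of the stem, so the sweep stops at a distance $\xi=O(t_iM^4)$. Let $q_i+u_i$ be the midpoint of the two points. Then $|u_i|=O(M^{-16})$. We claim that the sets
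$$P_i(\lambda)+u_i+[-\mu/3,\mu/3]e$$
are disjoint.

Suppose those of $i<j$ meet. Put $q_i=0$, $q=q_j$ and $t=t_i$. Since $q_j+u_j+[-t_j,t_j]e\subseteq H_j(1/20)$, there is $p\in P_i(\lambda)$ with
$$I:=p+u_i+[-t,t]e\subseteq H_j(1/10).$$
Let $G$ be the triangle $\operatorname{conv}(q,I)$, enlarged by a factor $3$ about $q$. It lies in $H_j(1/2)$. As $q_i\notin H_j$, Lemma 3(a) shows that $G$ avoids $P_i(1/2)$.

Let $\sigma^-<\sigma^+$ be the slopes of the two spikes that define $u_i$. If $10p$ has abscissa at least $\xi$, then the slope of $p$ is in $[\sigma^-,\sigma^+]$. Its spike in $P_i(1/2)$ then meets $I$, a contradiction.

Otherwise use coordinates $(y-\sigma^-x,\ \sigma^+x-y)$. In them, $u_i=(t,t)$ and $e=(1,-1)$. By the choice of $\xi$, both coordinates of $p$ are at most $t/5$ in absolute value. The set $P_i(1/2)$ contains both positive axes up to $20t$, while the coordinate sum on $G$ lies in $(0,8t]$. So $G$ lies in the open positive quadrant. Its vertices give $0<2q<3p$ coordinatewise.

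Put $d=p-q$ and write
$$3p-q=\alpha\big(d+(2t,0)\big)+\beta\big(d+(0,2t)\big).$$
Adding the coordinates gives $0<\alpha+\beta\le 1.2t/(1.8t)<1$. Hence $2t(\alpha,\beta)\ge2p-q>0$. So $3p\in\operatorname{conv}(q,I)\subseteq G$, although $3p\in P_i(1/2)$. This proves the claim.

*Combining the operations.* Let $\eta=M^{-30}/m^2$. Split the spiders according to whether $H_i$ contains $q_i+\eta e$, contains $q_i-\eta e$, or neither. Apply A or its mirror image to the first two parts.

In the third part, concavity of vertical chord lengths shows that $H_i$ extends only $O(\eta M^4)$ to the left of $q_i$. Joining an endpoint to the tip of the stem then shows that every spike not pointing strictly right has length $O(\eta M^4)$. Delete those spikes and apply B.

Each part now consists of disjoint sets thickened vertically by some $\mu_1\ge M^{-O(1)}$. Each hull contains its center plus $(\mu_1/2)(1,1)$. Apply A once more, after a shear that makes $(1,1)$ vertical. The resulting disjoint sets contain $\Omega(\mu_1/m)$-neighborhoods of translates of $P_i(\lambda^2)\supseteq P_i(\kappa)$. In the third part, this radius far exceeds the lengths of the deleted spikes. ∎

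**Lemma 9.** A simple $N$-gon has a combinatorial triangulation whose diagonals are drawn as paths of at most two segments, such that every segment in the polygon meets the interiors of $O(\log^2N)$ faces. The paths may overlap but do not cross.

*Proof.* By [5], the polygon can be cut along diagonals into pseudo-triangles so that every interior segment crosses $O(\log N)$ of them. A pseudo-triangle has three convex corners joined by reflex chains. Its corner angles and the turning angles of its chains sum to $\pi$.

In each pseudo-triangle, choose the angle bisector at each corner and a tangent line at every other vertex. The *cap* of a subchain is the region between it and the lines at its two ends. The line at a corner separates the two incident chains. Hence the caps of the three chains lie in the pseudo-triangle and have disjoint interiors.

Bisect each chain recursively. The caps are nested accordingly. For each resulting subchain with at least two edges, draw a diagonal along the two straight sides of its cap.

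If a segment passes through a cap without ending in it, its direction lies strictly between those of the two straight sides. For one chain and one recursion depth, these ranges of directions are disjoint. So the segment meets $O(1)$ caps per depth. ∎

Call a set *clear* of a cluster if, in the root's frame, it has distance more than $M^{-5}$ from $P_i(\kappa)$ for every $i$ in the cluster.

**Lemma 10.** The stars in the cluster of $j$ can be placed by Split and Place rules, starting from $\tilde O(1)$ copies of the bin $q_j+N_j$. Each copy also outputs the pixel sets of a family of interior-disjoint *empty triangles*. Every clear segment in the bin lies in their union and meets the interiors of $O(\log^2n)$ of them.

*Proof.* Work in the frame of $j$. Split the cluster into $\tilde O(1)$ groups with centers within $\varepsilon$ and stem directions within $1/100$. Rotate the coordinates so that the stems of a group point right. Apply Lemma 8, and consider one of the three parts.

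Draw a vertical *wall* at distance $\kappa/20$ to the right of the centers. The stems of the sets $P_i(\kappa)$ cross it, while the shrunken polygons $P_i(\varepsilon)$ stay to its left.

Form an *obstacle* $Z_i$ from the stem and $M^{O(1)}$ spikes that approximate $P_i(\varepsilon)$ closely. Thicken them by a small square and cut them off at the wall. By Lemma 8, the obstacles can be made disjoint, with $Z_i$ containing an $M^{-O(1)}$-neighborhood of the translated shrunken polygon. They avoid all clear points.

Each obstacle is star-shaped and meets the wall in one segment. So the free part of the bin to the left of the wall is a simple polygon with $M^{O(1)}$ vertices. Apply Lemma 9 to it. Cut each face, and the part of the bin beyond the wall, into $O(1)$ triangles. These are the empty triangles, and the last assertion follows.

Root the dual tree of the triangulation at an edge on the bin's boundary. Extend each diagonal as follows: from an endpoint on $Z_i$, go to the center of $Z_i$ and then along its stem to the wall. The extended diagonals do not cross. Each cuts off, away from the root, a region with $O(1)$ sides. This region contains the next face and the regions of its child diagonals, with disjoint interiors. Passing from regions to their pixel sets makes every such step a Split. We break ties on boundaries by a generic shift and skip steps that change nothing.

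The vertices of an obstacle are consecutive on the free polygon. Contracting them leaves an outerplanar graph. So the obstacles can be 3-colored such that no face has corners on two obstacles of the same color. Use one bin for each color.

For $Z_i$ of the chosen color, the faces with a corner on $Z_i$ form a subtree, and these subtrees are disjoint. The region at the top of the subtree contains $Z_i$. The faces of the subtree and the regions hanging below it do not overlap $Z_i$. Pixels are much smaller than the margin around the star, so all steps in the subtree together form one rule Place $i$. ∎

## 8. Reusing the empty space

A triangle *serves* level $(\ell,w)$ if its diameter is at least $\ell/\delta$ and its width is at least $w/\delta$. An empty triangle serving a level of the block has width $\Omega(M^{-2})$ in its bin's frame, far more than a pixel. Refill therefore turns a $1-O(\delta)$ fraction of its area into bins of that level.

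Average the rules of Lemma 10 over the random clustering. Supply their bins fractionally from the empty triangles, and buy the rest. This is a transportation problem. By max-flow min-cut, the area bought is the maximum, over upward-closed sets $U$ of our levels, of the demand of $U$ minus the capacity of the triangles serving some level of $U$.

Fix $U$. In a bin with level in $U$, call a point *lost* if it is in no empty triangle serving a level of $U$. Up to a negligible term, the difference above is at most the expected lost area. **It remains to show that the expected lost area is $\tilde O(\mathrm{OPT})$.**

Call a star of level $(\ell,w)$ *high* if $(\ell/\Lambda,w/\Lambda)\in U$. Call the other stars with level in $U$ *low*.

### 8.1 Low roots

We count their bins as entirely lost. The *core* of $j$ is
$$q_j+\{\alpha R_j+\beta L_j:\kappa\le\alpha,\beta\le2\kappa\}.$$
It has area $\Omega(\kappa^2|N_j|)$. Each of its points $x$ is deep and satisfies $(\kappa/4)N_j\subseteq E_j(x)$.

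Suppose the cores of roots $j,k$ contain $x$, with $k$ nested in $j$. Lemma 3(d) gives $q_k\in T_j(8\kappa)$ and $N_k\subseteq32N_j$. If $k$ were eligible for $j$, it would satisfy (3) and would not be a root. So their levels are equal or differ in both coordinates.

Consequently, all low roots whose cores contain $x$ have the same level. They lie in $q_j+O(1)N_j$ for any one of them, $j$, so Lemma 4 bounds their number by $\tilde O(1)$. The bins of low roots therefore have total area $\tilde O(\mathrm{OPT})$.

### 8.2 Typical points

Call $x\in T_j(\rho)$ *rare* for $j$ if there are a star $k$ and a potential member of $j$, with stem vector $d$, such that:

- $x$ is deep for $k$, and $\delta N_k\subseteq N_j$;
- the stem meets $x+\delta^3N_k$, and $\delta^2d\notin N_k$.

**Lemma 11.** The rare points for $j$ have area $O(\delta)|N_j|$.

*Proof.* Work in the frame of $j$. Treat each of $O(1)$ narrow sectors of stem directions separately, rotated to point right. The set $W=\delta^3N_k$ has diameter $O(\delta^2)$. Let $v$ be its extent perpendicular to $d$, rounded to a power of two. Since $v\ge M^{-3}$, there are $O(\log n)$ possible values.

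Fix $v$. Group the stems by the intervals of length $v$ that they cross on the vertical lines with abscissae $1/40$ and $1/20$. As in Lemma 4, there are $O(1/v)$ groups. Let $d_0$ be the stem that starts furthest left in the group of $d$. Its line meets $x+O(1)W$.

Chords of $N_k$ parallel to $d$ have length $O(g\delta^2)$. The same holds for $d_0$. Indeed, the directions differ by $O(v)$, so the perpendicular extents of $W$ agree up to a factor two, and the longest chord times the perpendicular extent is comparable to the area.

By Lemma 3(a), a stem that meets $x+O(1)W\subseteq H_k(1/4)$ starts in $H_k$. So $d$ starts within $O(g\delta^2)$ of $x$. If $d_0$ meets this set, it also starts that close. Otherwise it starts to the right of where its line meets the set, and no further right than $d$.

In either case, $x$ lies in an $O(g\delta^2)\times O(v)$ rectangle at the start of $d_0$. Summing over the groups and over $v$ gives area $O(g\delta^2\log n)$. ∎

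Call $x$ *typical* for $j$ if it is not rare and $x+\delta N_j$ avoids the boundaries of $H_j(1/4)$ and $T_j(\rho)$. Atypical points contribute a negligible area.

### 8.3 Few clusters come close to a point

Let $x$ be deep for some high star. Among all such high stars, let $j^*$ have the smallest Macbeath region at $x$. It is nested in all the others and does not depend on the clustering.

Put $W^*=\delta^{10}N_{j^*}$. Say that $i$ *touches* $x$ if $P_i(\kappa)$ meets $x+W^*$. Let $S(x)$ be the set of high roots for which $x$ is deep and typical, and whose cluster has a non-root member touching $x$.

**Lemma 12.** $\mathbb E\int\#S(x)\,dx=\tilde O(\mathrm{OPT})$.

*Proof.* Fix $x$ and write $S=S(x)$. In this proof, "member" excludes the root.

*Step 0: positions.* Let $j\in S$. By (1), $W^*\subseteq\delta^9N_j$. By (4) and typicality, $x+\delta N_j\subseteq T_j(\rho)$. Lemma 3(a) then shows that every touching member $k$ of any cluster satisfies
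$$q_k\in T_j(f_j(x)+\kappa)\subseteq T_j(2\rho).\tag{5}$$

This also holds for every $k\in S$ of smaller level than $j$. The segment from $q_k$ to $q_k+(x-q_k)/(2\rho)$ lies in $H_k(1/2)$ and so avoids $P_j(1/2)$. Apply Lemma 3(a) and $\rho^2\ll\kappa$.

Suppose the cluster of $j$ would have a touching member at $s_j=s$. By (3) and (4), $f_j(x)\le\kappa g^2s+O(\kappa g)$. Hence every star covered by (5) satisfies the position condition in (3) at $s_j=s+1$.

*Step 1: no five levels in $S$ decrease strictly in both coordinates.* Suppose roots $1,\dots,5$ do. By (1), a vector of $N_3$ is $O(1/\Lambda)R_2$ plus a vector of length at most $w_2/\delta$. Since $\delta R_2\in N_1$, we get $N_3\subseteq\delta^{90}N_1$. Likewise $N_5\subseteq\delta^{90}N_3$.

By (5), a touching member of cluster $1$ has its center in $x+2N_5\subseteq x+\delta^3N_3$. Its stem satisfies $\delta^2d\notin N_3$. So $x$ is rare for root $1$, a contradiction.

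The levels in $S$ form a chain. Taking a maximal subchain that decreases strictly in both coordinates shows that each of them has one of four lengths or one of four widths.

*Step 2: roots in $S$ with a touching member of type B have at most twelve widths.* Let $j$ have such a member $i$. Suppose $k,k'\in S$ have length $\ell_j$ and $w_j>w_k>w_{k'}$.

By (5), $q_i-x\in2N_{k'}$. Its Euclidean length is at most $\ell_i+\operatorname{diam}W^*=O(\delta^{10}\ell_j)$. So it equals $O(\delta^{10})R_{k'}$ plus a vector of length at most $2w_{k'}$. By (1), it lies in $\delta^3N_k$.

Also $\ell_i|\theta_j-\theta_k|=O(w_j/(\delta\Lambda))$. So the stem of $i$ has a component of size at least $w_j/9$ perpendicular to $R_k$, and $\delta^2d\notin N_k$. Again $x$ is rare for $j$, a contradiction.

Thus $j$ has one of the two smallest widths occurring in $S$ with its length. Step 1 gives the bound $4+2\cdot4$.

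*Step 3: padded roots.* Let $s_j^A$ be the least possible value of $s_j$ at which the cluster of $j$ would have a touching member of type A, or $\infty$ if there is none. Define $s_j^B$ likewise. Call $j\in S$ *A-padded* if $s_j\ge s_j^A+C_1$, and define *B-padded* likewise. Here $C_1$ is a large constant. We show that there are always $\tilde O(1)$ padded roots.

Let $j$ be A-padded, with a touching member $i$ of type A present at $s_j^A$. Suppose $k\in S$ is eligible for $j$. By (2) and (5),
$$\theta_j-\theta_k\le O(w_j/\ell_k),\qquad \theta_k-\theta_i\le O(w_k/\ell_k).$$
Hence $\operatorname{tilt}_j(k)\le\operatorname{tilt}_j(i)+O(1)$. By Step 0, the cluster of $j$ would have taken $k$, a contradiction. So distinct levels of A-padded roots share no coordinate, and by Step 1 there are at most four such levels.

If $j,k$ are A-padded and have the same level, then (2) and (5) give $\theta_k-\theta_i\le O(w_j/\ell_j)$, hence $\theta_k-\theta_j\le O(gw_j/\ell_j)$. The same holds with $j,k$ exchanged. So all such roots lie in $q_j+O(g)N_j$, and there are $\tilde O(1)$ of them by Lemma 4.

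Now let $j,k$ be B-padded roots of equal width, with $j$ processed first. Let $i$ be a touching member of type B present in the cluster of $k$ at $s_k^B$. When $j$ was processed, $i$ was unassigned and eligible, and it met the position condition. So it failed the tilt condition. By (1),
$$s_j^B+C_1\le s_j<\operatorname{tilt}_j(i)\le\operatorname{tilt}_k(i)+O\!\left(\frac1{\delta\Lambda}\right)\le s_k^B+1.$$
The values $s^B$ therefore increase, and there are at most $g$ B-padded roots of each width. Step 2 completes the count.

*Step 4: expectation.* Condition on the history up to the choice of a root $j$. This determines whether $j$ is high, whether $x$ is deep and typical for it, and the values $s_j^A,s_j^B$. Let $s$ be either value. If $s\le g-C_1$, then
$$\Pr[s_j\ge s]=2^{C_1}\Pr[s_j\ge s+C_1].$$
Otherwise $\Pr[s_j\ge s]=O(1/\Lambda)$. Summing over the roots gives
$$\mathbb E\,\#S(x)\le\tilde O(1)+O(1/\Lambda)\cdot\mathbb E\,\#\{\text{roots }j:x\in q_j+N_j\}.$$
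Integrate over the container. The second term is negligible. ∎

### 8.4 The remaining points

Let $j$ be a high root, and let $x\in q_j+N_j$ be typical for it. Count $x$ as lost if $j\in S(x)$ or $j=j^*$. By Lemma 12, and because each $x$ has only one $j^*$, this costs $\tilde O(\mathrm{OPT})$ in expectation.

In every other case there is a high star $k$, with $x\in q_k+N_k$ and $\delta N_k\subseteq N_j$, such that $x+\delta^{10}N_k$ avoids all sets $P_i(\kappa)$ of the cluster.

- If $x$ is not deep for $j$, take $k=j$. Typicality makes $x+\delta N_j$ disjoint from $H_j(1/4)$, which contains all these sets.
- If $x$ is deep for $j$, take $k=j^*$. The root does not touch $x$ by Lemma 3(b), and no other member does because $j\notin S(x)$.

Let $N$ be the box of the first star in the packet of $k$, and put $W=\delta^{10}N/4\subseteq\delta^{10}N_k/2$. In the frame of $j$, the set $W$ contains a disk of radius $M^{-3}$. So $x+W$ is clear.

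Fix this packet, one bin of the cluster, and a corner $u$ of $W$. Consider a segment of length $|u|/2$ parallel to $u$ that contains one of these points $x$. It remains clear when extended by $\delta^4u$. By Lemma 10, for almost every such segment, only an $O(\delta^4\log^2n)$ fraction of its points leave their empty triangle when moved by $\delta^4u$. Apply Fubini's theorem to each of the four corners. Except on a set of area $O(\delta^4\log^2n)|N|$, the triangle containing $x$ contains $x+\delta^4W$.

All these stars $k$ lie in $q_j+O(1/\delta)N_j$. By Lemma 4, the boxes of their packets have total area $\tilde O(\delta^{-2}\log^2n)|N_j|$. The exceptional sets thus have total area $O(\delta)|N_j|$, which is negligible.

Every remaining point lies in a triangle containing a translate of $\delta^{14}N/4$. Since $\Lambda\ge\delta^{-100}$, this triangle serves $(\ell_k/\Lambda,w_k/\Lambda)\in U$. So the point is not lost.

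The expected lost area is therefore $\tilde O(\mathrm{OPT})$ for every $U$. This proves Proposition 7. Together with Lemma 6 and Sections 2 and 4, it proves Theorem 1 and Corollary 2. ∎
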